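\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\def\Nx{\nabla}
\def\Dx{\Delta}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\divv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\dist{\operatorname{dist}}
\def\id{\operatorname{id}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Brinkman-Forchheimer equations without growth restrictions]{Smooth attractors for the Brinkman-Forchheimer equations without growth restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brinkman-Forchheimer equations, attractors, maximal regularity, monotone nonlinearities}
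\subjclass{35B40, 35B41, 35B65, 35Q35}

\begin{document}

\begin{abstract}
We show that the 3D Brinkman-Forchheimer equations with no-slip boundary conditions are well-posed and have a finite-dimensional global attractor in $H^2$ for every dissipative nonlinearity whose derivative is bounded from below, however fast it grows. The proof rests on an $H^2$-estimate for the semi-linear Stokes problem which holds for all monotone nonlinearities. For nonlinearities of power type we prove the optimal, linear, form of this estimate, and we show by examples that the linear form is false in general. The convective equations are also treated, including cubic damping down to the threshold known in the periodic case and parabolic maximal regularity for time-dependent forces.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Brinkman-Forchheimer (BF) system
\begin{equation}\label{bf}
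\begin{cases}
\Dt u-\Dx u+f(u)+\Nx p=g,\ \ \divv u=0,\\
u\big|_{\partial\Omega}=0,\ \ u\big|_{t=0}=u_0
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^3$ with a $C^3$ boundary. The unknowns are the velocity $u$ and the pressure $p$. The force $g\in L^2(\Omega)$ and the drag $f$ are given.

The system models flows through porous media, see \cite{St}. The two nonlinearities to keep in mind are
\begin{equation}\label{model}
f(u)=au+b|u|^{r-1}u\qquad\text{and}\qquad f(u)=(e^{b|u|^2}-1)u,\qquad b>0.
\end{equation}

Kalantarov and Zelik \cite{KZ} constructed $H^2$-solutions of \eqref{bf} and a global attractor for $f$ of power type, that is,
\begin{equation}\label{power}
f'(u)v.v\ge(\kappa|u|^{r-1}-K)|v|^2,\qquad |f'(u)|\le C(1+|u|^{r-1}),
\end{equation}
where $\kappa>0$ and the dot is the inner product of $\R^3$. Their proof goes through a nonlinear $H^2$-bound for the stationary problem
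\begin{equation}\label{stat}
-\Dx w+f(w)+\Nx p=g,\ \ \divv w=0,\ \ w\big|_{\partial\Omega}=0.
\end{equation}
They pointed out that they could not reach the bound $\|w\|_{H^2}\le C(1+\|g\|_{L^2})$, which is immediate for periodic boundary conditions. The best estimate known to us is that of Stone and Zelik \cite{SZ}:
$$
\|w\|_{H^2}^2\le C(1+\|g\|_{L^q})^q(1+\|g\|_{L^2})^s,\qquad q=1+\tfrac1r,\quad s=\max\Big\{2,\tfrac{4(2-q)}{3q-2}\Big\}.
$$
Both arguments start from $f(w)\in L^q$ with $q>1$, so they are tied to polynomial growth. Exponential damping has been studied in the whole space \cite{Be,BL}, where there is no boundary term.

Our aim is to remove the growth condition altogether. We assume only that $f\in C^1(\R^3,\R^3)$ and, for some $K\ge0$ and all $u,v\in\R^3$,
\begin{equation}\label{main}
\begin{cases}
1)\ \ f'(u)v.v\ge-K|v|^2,\\
2)\ \ f(u).u\ge-K(1+|u|).
\end{cases}
\end{equation}
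This covers \eqref{power} for every $r>1$. Under \eqref{main} we prove that weak solutions are unique, belong to $H^2$ for $t>0$, and are attracted by a finite-dimensional global attractor which is bounded in $H^2$ (Theorems \ref{Th.wp} and \ref{Th.attr}).

The main work is on problem \eqref{stat} with monotone $f$ and $f(0)=0$. We obtain three results.
\begin{itemize}
\item For \emph{every} such $f$, the solution belongs to $H^2$ and
$$
\|w\|_{H^2}\le C\Big(1+\max_{|e|\le1}|f(e)|+\|g\|_{L^2}\Big)^m,
$$
where $C$ and $m$ do not depend on $f$ (Theorem \ref{Th.A}).
\item Under \eqref{power} the optimal estimate holds (Theorem \ref{Th.B}):
$$
\|w\|_{H^2}+\|f(w)\|_{L^2}+\|p\|_{H^1}\le C\|g\|_{L^2}.
$$
\item The linear estimate fails for every radial $f$ which is not polynomially bounded. For some monotone $f$, even the bound $\|w\|_{H^2}\le C(1+\|g\|_{L^2})$ fails (Proposition \ref{Prop.ex}).
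\end{itemize}

As in \cite{KZ,SZ}, we begin by differentiating along the boundary. This controls the tangential second derivatives by $\|p\|_{L^2}$ and makes $w$ small in a thin boundary layer, where $f(w)$ is therefore bounded. Two further observations replace the growth condition. Testing the equation with $|p|^3w$ bounds $p$ in $L^6$ whatever $f$ is. Also, the troublesome term $(\Nx p,\Dx w)$ involves the pressure only in the layer, and is of lower order by an anisotropic trace inequality. For the linear estimate we use in addition that $f(w)$ is controlled in $L^2$ by its solenoidal part, a result in the spirit of Iwaniec \cite{Iw}.

We also consider the convective BF system
\begin{equation}\label{cbf}
\begin{cases}
\Dt u+(u,\Nx)u-\Dx u+f(u)+\Nx p=g,\ \ \divv u=0,\\
u\big|_{\partial\Omega}=0,\ \ u\big|_{t=0}=u_0.
\end{cases}
\end{equation}
Here the same conclusions hold under the single condition
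\begin{equation}\label{quarter}
f'(u)v.v\ge\big(\tfrac14|u|^2-K\big)|v|^2.
\end{equation}
In bounded domains, smooth attractors were known under \eqref{power} with $r>3$ \cite{KZ}, and uniqueness was known for $f(u)=b|u|^2u$ with $b\ge1/2$ \cite{GM}. Condition \eqref{quarter} allows $b\ge1/4$, the range in which Hajduk and Robinson \cite{HR} proved regularity on the torus. We do not settle the case $b<1/4$. Finally, for time-dependent forces we show that each term of \eqref{cbf} is square integrable in space and time (Theorem \ref{Th.par}). This was left open in \cite{SZ}.

Section \ref{s2} contains the a priori estimates for \eqref{bf}. Section \ref{s3} deals with well-posedness and the attractor, and Section \ref{s4} with the convective equations. The results on the stationary problem are proved in the Appendix, which is independent of the evolution theory.

\section{A priori estimates}\label{s2}

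We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$. Let $\mathcal V$ be the set of solenoidal fields in $C_0^\infty(\Omega)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. The orthogonal projection onto $H$ is denoted by $\Pi$, and $A=-\Pi\Dx$ is the Stokes operator. Its domain is $D(A)=H^2\cap V\subset C(\bar\Omega)$, with equivalent norm $\|Au\|$, and every element of $D(A)$ is a $W^{1,6}$-limit of elements of $\mathcal V$; see \cite{Ga}. We put $\|u\|_{-2}=\|A^{-1}u\|$, so that
\begin{equation}\label{interp}
\|\Pi h\|_{-2}\le C\|h\|_{L^1},\qquad \|u\|\le\|u\|_{-2}^{1/3}\|\Nx u\|^{2/3}\quad (u\in V).
\end{equation}
The letter $Q$ stands for increasing functions. Moving $f(0)$ into $g$, we assume from now on that $f(0)=0$.

If $f$ is monotone and $M=\max_{|e|\le1}|f(e)|$, then
\begin{equation}\label{L1}
|f(u)|\le f(u).u+M(1+|u|).
\end{equation}
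To see this, take $e=f(u)/|f(u)|$ in $(f(u)-f(e)).(u-e)\ge0$.

Set $\N(u)=Au+\Pi f(u)$. By a \emph{regular solution} we mean a function $u\in W^{1,\infty}(0,T;H)\cap L^\infty(0,T;D(A))$, for every $T$, such that $\Dt u+\N(u)=\Pi g$ almost everywhere. In this section $f$ satisfies \eqref{main} and $u$ is a regular solution.

\begin{lemma}\label{Lem.en}
There are constants $C,\alpha>0$ independent of $u$ such that
\begin{gather}
\|u(t)\|\le\|u(0)\|e^{-\alpha t}+C(1+\|g\|),\label{en}\\
\int_0^2\big(\|\Nx u\|^2+\|f(u)\|_{L^1}+\|\Dt u\|_{-2}\big)\,dt\le E:=C(1+\|u(0)\|^2+\|g\|^2).\label{en2}
\end{gather}
\end{lemma}
\begin{proof}
Testing with $u$ gives
$$
\frac d{dt}\|u\|^2+\|\Nx u\|^2+2\int_\Omega\big(f(u).u+K(1+|u|)\big)\,dx\le C(1+\|g\|^2),
$$
where the integrand is non-negative. This proves \eqref{en} and bounds the time integrals of $\|\Nx u\|^2$ and $(f(u),u)$. The bound for $\|f(u)\|_{L^1}$ follows from \eqref{L1} applied to $f+K\id$. The bound for $\Dt u$ then follows from the equation and \eqref{interp}.
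\end{proof}

For $u_1,u_2\in D(A)$, write $z=u_1-u_2$ and $\bar u=(u_1+u_2)/2$. By \eqref{main}, $(\N(u_1)-\N(u_2),z)\ge\|\Nx z\|^2-K\|z\|^2$. With Section \ref{s4} in mind, we use only the weaker inequality
\begin{equation}\label{mono}
(\N(u_1)-\N(u_2),z)\ge\Gamma^2-K\|z\|^2,\qquad \Gamma:=\big(\tfrac12\|\Nx z\|-C_1\|\Nx\bar u\|^2\|z\|\big)_+,
\end{equation}
where $C_1$ is a constant. The idea of deriving a smoothing property from the $L^1$-in-time bound for $\|\Dt u\|_{-2}$ is taken from \cite{KZ}.

\begin{lemma}\label{Lem.sm}
For almost all $t\in(0,1)$, we have $\|\Dt u(t)\|\le C(E/t)^3$.
\end{lemma}
\begin{proof}
Fix $t,h\in(0,1)$. Put $z=(u(\cdot+h)-u)/h$, $\bar u=(u(\cdot+h)+u)/2$ and $y(\tau)=e^{-K\tau}\|z(\tau)\|$. By \eqref{mono},
$$
\tfrac12(y^2)'\le-e^{-2K\tau}\Gamma^2,
$$
so $y$ is non-increasing. Let $L=2E/t$. By \eqref{en2} and the Chebyshev inequality, the set $S$ of those $\tau\in(0,t)$ for which $\|z\|_{-2}+\|\Nx\bar u\|^2\le L$ has measure at least $t/2$.

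Suppose that $y(t)>16C_1^2L^3$. Then $\|z\|>16C_1^2L^3$ on $(0,t)$, and \eqref{interp} gives on $S$
$$
\Gamma\ge\tfrac12L^{-1/2}\|z\|^{3/2}-C_1L\|z\|\ge\tfrac14L^{-1/2}\|z\|^{3/2}.
$$
Hence $(1/y)'\ge1/(16L)$ on $S$, and $y(t)\le32L/t$. In either case $\|z(t)\|\le C(E/t)^3$, and we let $h\to0$.
\end{proof}

We can now pass to $H^2$.

\begin{theorem}\label{Th.apr}
There are $C$, $m$ and $Q$ independent of $u$ such that
\begin{gather}
\|u(t)\|_{H^2}\le C\big(1+t^{-1}+\|u(0)\|e^{-\alpha t}+\|g\|\big)^m,\quad t>0,\label{smooth}\\
\|u(t)\|_{H^2}+\|\Nx p(t)\|\le Q\big(\|u(0)\|_{H^2}e^{-\alpha t}+\|g\|\big),\quad t\ge0.\label{dis}
\end{gather}
\end{theorem}
\begin{proof}
For almost all $t$, the field $u(t)$ solves the stationary problem with the monotone nonlinearity $f+K\id$ and the force $g+Ku-\Dt u$. Theorem \ref{Th.A} and Lemma \ref{Lem.sm} give \eqref{smooth} for almost all $t\le1$, and for all $t\le 1$ by weak continuity. For $t\ge1$ we restart at time $t-1$ and use \eqref{en}.

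Next, \eqref{mono} gives $\|u(h)-u(0)\|\le he^{Kh}\|\N(u(0))-\Pi g\|$, and then $\|\Dt u(t)\|\le e^{Kt}\|\N(u(0))-\Pi g\|$. By Theorem \ref{Th.A}, this bounds $\|u(t)\|_{H^2}$ as in \eqref{dis} for $t\le1$. For $t\ge1$ we use \eqref{smooth}. The pressure is bounded through $\Nx p=(I-\Pi)(g+\Dx u-f(u))$ and $H^2\subset C(\bar\Omega)$.
\end{proof}

\section{Well-posedness and attractors}\label{s3}

Without a growth condition, the natural class of weak solutions is of Leray-Hopf type.

\begin{definition}\label{Def.weak}
A weakly continuous function $u:[0,\infty)\to H$ is a \emph{weak solution} of \eqref{bf} if $u\in L^2(0,T;V)$ and $f(u)\in L^1((0,T)\times\Omega)$ for all $T$, if
\begin{equation}\label{weak}
\frac d{dt}(u,\varphi)+(\Nx u,\Nx\varphi)+(f(u),\varphi)=(g,\varphi),\qquad\varphi\in\mathcal V,
\end{equation}
in the sense of distributions, and if for all $t>0$
\begin{equation}\label{eni}
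\tfrac12\|u(t)\|^2+\int_0^t\big(\|\Nx u\|^2+(f(u),u)\big)\,ds\le\tfrac12\|u(0)\|^2+\int_0^t(g,u)\,ds.
\end{equation}
\end{definition}

By density, \eqref{weak} holds for all $\varphi\in D(A)$. Under \eqref{power} the weak solutions of \cite{KZ} satisfy the energy identity, so they belong to this class.

\begin{lemma}\label{Lem.uni}
If $u$ is a weak solution and $v$ is a regular solution, then
\begin{equation}\label{lip}
\|u(t)-v(t)\|\le e^{Kt}\|u(0)-v(0)\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $P_n$ be the projection onto the first $n$ eigenvectors of $A$. The product rule applies to $(P_nu,P_nv)$. Since $P_nv(s)\to v(s)$ boundedly in $D(A)\subset L^\infty$, we may let $n\to\infty$ and obtain
$$
(u,v)\Big|_0^t=\int_0^t\big((g-f(u),v)-(\Nx u,\Nx v)+(u,\Dt v)\big)\,ds.
$$
Subtract this from the sum of \eqref{eni} and the energy identity for $v$, and use the equation for $v$. For $z=u-v$ the result is
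$$
\tfrac12\|z(t)\|^2+\int_0^t\big(\|\Nx z\|^2+(f(u)-f(v),z)\big)\,ds\le\tfrac12\|z(0)\|^2.
$$
The integrand is at least $-K\|z\|^2$, and the Gronwall lemma applies.
\end{proof}

\begin{theorem}\label{Th.wp}
Let $f$ satisfy \eqref{main} and let $g\in L^2(\Omega)$. For every $u_0\in H$, problem \eqref{bf} has exactly one weak solution. It is continuous in $H$, is regular on $[\delta,\infty)$ for every $\delta>0$, and satisfies \eqref{smooth}. Any two weak solutions satisfy \eqref{lip}. If $u_0\in D(A)$, the solution is regular and satisfies \eqref{dis}.
\end{theorem}
\begin{proof}
We use the K\=omura-Kato theorem \cite[Chapter 4]{Ba}. It states that if $\N+K$ is monotone in $H$ and $\N+K+1$ is onto, then for $u_0\in D(\N)$ and $h\in W^{1,1}_{loc}([0,\infty),H)$ the problem $u'+\N(u)=h$, $u(0)=u_0$ has a locally Lipschitz solution with values in $D(\N)$. (On the torus, this theory was applied to the BF equations in \cite{GM}.)

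Take $D(\N)=D(A)$. Monotonicity follows from \eqref{mono}, and surjectivity is Theorem \ref{Th.A} for $f+(K+1)\id$. The same theorem shows that the solution is locally bounded in $D(A)$. Thus every $u_0\in D(A)$ generates a regular solution.

For $u_0\in H$, take $u_0^n\in D(A)$ converging to $u_0$. By \eqref{lip}, the solutions $u^n$ converge to some $u$ in $C([0,T],H)$. By Lemma \ref{Lem.sm} and \eqref{smooth}, they are bounded in $W^{1,\infty}(\delta,T;H)\cap L^\infty(\delta,T;H^2)$, so they converge uniformly on $[\delta,T]\times\bar\Omega$. Hence $u$ is a regular solution on $[\delta,\infty)$ and satisfies \eqref{smooth}. The Fatou lemma and \eqref{en2} give the integrability required in Definition \ref{Def.weak}. Letting $\delta\to0$ in the energy identity on $[\delta,t]$ gives \eqref{eni}. Finally, Lemma \ref{Lem.uni} with $v=u^n$ shows that every weak solution with data $u_0$ equals $u$.
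\end{proof}

Thus $S(t)u_0:=u(t)$ is a semigroup on $H$. Recall that its global attractor is a compact, strictly invariant set which attracts all bounded subsets of $H$.

\begin{theorem}\label{Th.attr}
Under the assumptions of Theorem \ref{Th.wp}, the semigroup $S(t)$ has a global attractor $\mathcal A$. It is bounded in $H^2$, has finite fractal dimension in $H$, and consists of the values at $t=0$ of the complete bounded solutions.
\end{theorem}
\begin{proof}
By \eqref{lip} the maps $S(t)$ are continuous, and by \eqref{smooth} a closed ball of $D(A)$ is absorbing. This ball is compact in $H$, which gives the existence and the description of $\mathcal A$, see \cite{BV}.

Since $\mathcal A$ is bounded in $L^\infty$, the difference $z$ of two solutions on $\mathcal A$ satisfies $\|\Dt z+Az\|\le C\|\Nx z\|$. Testing with $z$ and with $tAz$ gives $\|\Nx z(1)\|\le C\|z(0)\|$. A compact invariant set on which $S(1)$ is Lipschitz into a compactly embedded space has finite fractal dimension, see \cite{MZ}.
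\end{proof}

\section{The convective Brinkman-Forchheimer equations}\label{s4}

We now turn to \eqref{cbf} and write $B(u,v)=(u,\Nx)v$. Regular and weak solutions are defined as before, with $\N(u)=Au+\Pi B(u,u)+\Pi f(u)$ and with the term $(B(u,u),\varphi)$ added to the left-hand side of \eqref{weak}. Note that \eqref{quarter} implies \eqref{main}, with a larger $K$.

\begin{lemma}\label{Lem.conv}
Let \eqref{quarter} hold. There is a constant $C_1=C_1(\Omega)$ such that for $u_1,u_2\in V$, with $z$, $\bar u$ and $\Gamma$ as in \eqref{mono},
$$
\|\Nx z\|^2+(f(u_1)-f(u_2),z)+(B(u_1,u_1)-B(u_2,u_2),z)\ge\Gamma^2-K\|z\|^2.
$$
\end{lemma}
\begin{proof}
Put $I=\|\,|\bar u|\,|z|\,\|$. Since $\int_{-1/2}^{1/2}|\bar u+sz|^2ds\ge|\bar u|^2$, the second term is at least $\frac14I^2-K\|z\|^2$. The third term equals
$$
(B(\bar u,z)+B(z,\bar u),z)=-(B(z,z),\bar u)\ge-I\|\Nx z\|.
$$
So the left-hand side is at least $(\|\Nx z\|-\frac12I)^2-K\|z\|^2$. It remains to note that
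$$
\tfrac12I\le C\|\Nx\bar u\|\,\|z\|^{1/2}\|\Nx z\|^{1/2}\le\tfrac12\|\Nx z\|+C_1\|\Nx\bar u\|^2\|z\|.\qedhere
$$
\end{proof}

\begin{theorem}\label{Th.conv}
Let $f\in C^1$ satisfy \eqref{quarter} and let $g\in L^2(\Omega)$. Then all conclusions of Theorems \ref{Th.wp} and \ref{Th.attr} hold for \eqref{cbf}.
\end{theorem}
\begin{proof}
The proofs of Sections \ref{s2} and \ref{s3} apply with the following additions. Lemma \ref{Lem.en} holds because $(B(u,u),u)=0$ and $\|B(u,u)\|_{L^1}\le C\|\Nx u\|^2$. Lemma \ref{Lem.conv} gives \eqref{mono}, and hence Lemma \ref{Lem.sm}. Theorem \ref{Th.A} is used with $\theta=1$, and the formula for $\Nx p$ acquires the term $-B(u,u)$, which is bounded in $L^2$ by $C\|u\|_{H^2}^2$.

In Lemma \ref{Lem.uni} we have $B(u,u)\in L^1((0,T)\times\Omega)$, so the limit $n\to\infty$ is taken as before. The last integrand in that proof becomes the left-hand side of Lemma \ref{Lem.conv}. Finally, $\|B(u_1,u_1)-B(u_2,u_2)\|\le C\|\Nx z\|$ on bounded subsets of $D(A)$, as required for the dimension.
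\end{proof}

We conclude with time-dependent forces, under the assumptions of \cite{SZ}. Put
$$
\mathcal E(u)=1+\|\Nx u\|^2+\|u\|_{L^{r+1}}^{r+1},\qquad
\mathcal D=\|\Dt u\|^2+\|u\|_{H^2}^2+\|f(u)\|^2+\|\Nx p\|^2.
$$
In \cite{SZ}, $\mathcal E(u(t))$ is bounded by a nonlinear function of the data. Theorem \ref{Th.B} gives a linear bound which includes $\mathcal D$.

\begin{theorem}\label{Th.par}
Let $f=\Nx F$ satisfy \eqref{power} with $r>3$. Let $u_0\in V\cap L^{r+1}$ and $g\in L^2_{loc}([0,\infty),L^2)$. Then the weak solution of \eqref{cbf} satisfies
\begin{multline}\label{par}
\mathcal E(u(t))+\int_0^te^{-\alpha(t-s)}\mathcal D(s)\,ds\\
\le C\mathcal E(u_0)e^{-\alpha t}+C\int_0^te^{-\alpha(t-s)}(1+\|g(s)\|^2)\,ds
\end{multline}
with positive $C$ and $\alpha$ independent of the data. The same holds for \eqref{bf} with any $r>1$.
\end{theorem}
\begin{proof}
Let first $u_0\in\mathcal V$ and let $g$ be $C^1$ in time. Then the solution is regular, as in Theorem \ref{Th.wp}. Put $G=g-B(u,u)$ and $\mathcal L=\frac12\|\Nx u\|^2+\int_\Omega F(u)\,dx$. Adding a constant to $F$, we may assume that $\mathcal L$ is comparable to $\mathcal E$. Testing with $\Dt u$, and applying Theorem \ref{Th.B} to $f+K\id$, we get
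$$
\frac d{dt}\mathcal L+\tfrac12\|\Dt u\|^2\le\tfrac12\|G\|^2,\qquad \mathcal D\le C(\|\Dt u\|^2+\|G\|^2+\|u\|^2).
$$
Moreover,
$$
\kappa\int_\Omega|u|^{r-1}|\Nx u|^2dx\le-(f(u),\Dx u)+K\|\Nx u\|^2\le C\mathcal D.
$$
As $r>3$, it follows that $\|B(u,u)\|^2\le\eb\mathcal D+C_\eb\|\Nx u\|^2$ for each $\eb>0$. This step is not needed for \eqref{bf}. Therefore
$$
\frac d{dt}\mathcal L+c\mathcal D\le C(\|g\|^2+\|\Nx u\|^2).
$$
Add a large multiple of the energy inequality $\frac d{dt}\|u\|^2+c\mathcal E\le C(1+\|g\|^2)$. The Gronwall lemma then gives \eqref{par}.

In general, approximate $g$ in $L^2_{loc}([0,\infty),L^2)$ and $u_0$ in $V\cap L^{r+1}$, where $\mathcal V$ is dense \cite{Ga}. For two different forces, Lemma \ref{Lem.uni} holds with $e^{Kt}\int_0^t\|g_1-g_2\|\,ds$ added on the right. So the approximate solutions converge to $u$ in $C([0,T],H)$, and \eqref{par} passes to the limit by weak lower semicontinuity.
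\end{proof}

\section{Appendix: Maximal regularity for the stationary problem}

Throughout the Appendix $f\in C^1(\R^3,\R^3)$ is monotone, $f(0)=0$ and $M=\max_{|e|\le1}|f(e)|$. For $\theta\in[0,1]$ we consider
\begin{equation}\label{st}
\begin{cases}
-\Dx w+\theta B(w,w)+f(w)+\Nx p=g,\ \ \divv w=0,\\
w\big|_{\partial\Omega}=0,\ \ \int_\Omega p\,dx=0,
\end{cases}
\end{equation}
where $B(w,w)=(w,\Nx)w$. An \emph{energy solution} is a field $w\in V$ with $f(w)\in L^1$ which satisfies the equation when tested with $\mathcal V$, and for which $\|\Nx w\|^2+(f(w),w)\le(g,w)$.

We start with two lemmas which are valid for all $f$. Choose a smooth partition of unity $\chi_0,\dots,\chi_k$ on $\bar\Omega$ with the following properties. The function $\chi_0$ is supported in $\Omega$. For $i\ge1$, near the support of $\chi_i$ and after a rigid motion, $\Omega$ is given by $x_3>\gamma(x')$ with $\gamma\in C^3$. There we use the coordinates $y=(x',x_3-\gamma(x'))$.

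Let $\mathcal Z$ consist of the operators $\chi_0\partial_{x_j}$ $(j=1,2,3)$ and $\chi_i\partial_{y_j}$ $(i\ge1$, $j=1,2)$. Each has the form $Z=\tau.\Nx$, where $\tau\in C^2(\bar\Omega)$ is tangent to $\partial\Omega$. This is where we need the boundary to be $C^3$. (The results of \cite{KZ} are stated for $C^2$ domains, but the proof there uses smooth tangent fields.) Put $d(x)=\dist(x,\partial\Omega)$ and
$$
X=1+\|w\|_{H^1}+\sum_{Z\in\mathcal Z}\|\Nx Zw\|,\qquad Y=1+\|w\|_{H^2}.
$$
Clearly $X\le CY$.

\begin{lemma}\label{Lem.emb}
For $w\in H^2\cap H^1_0$ and $0<\beta<1/2$,
\begin{gather}
\|w\|_{L^\infty}\le C\|w\|_{H^1}^{1/2}X^{1/2},\qquad |w(x)|\le C_\beta X\,d(x)^\beta,\label{emb}\\
\|\Nx w\|^2_{H^{1/2}(\partial\Omega)}\le CXY.\label{trace}
\end{gather}
\end{lemma}
\begin{proof}
Since $\|\chi_0w\|_{H^2}\le CX$, the Agmon inequality gives \eqref{emb} for $\chi_0w$. Let $v=\chi_iw$ with $i\ge1$, regarded as a function of $y\in\R^3_+$. Then $\|\Nx_{y'}v\|_{H^1}\le CX$ and $v(\cdot,0)=0$. By the trace theorem, and by integrating $\partial_{y_3}v$, the slices $\phi=v(\cdot,y_3)$ satisfy
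$$
\|\phi\|_{H^{1/2}(\R^2)}\le C\|w\|_{H^1},\quad\|\phi\|_{H^{3/2}(\R^2)}\le CX,\quad\|\phi\|_{H^1(\R^2)}\le CXy_3^{1/2}.
$$
Now \eqref{emb} follows from $y_3\le Cd(x)$ and the two-dimensional inequalities
$$
\|\phi\|_{L^\infty}\le C\|\phi\|_{H^{1/2}}^{1/2}\|\phi\|_{H^{3/2}}^{1/2},\qquad
\|\phi\|_{L^\infty}\le C_\beta\|\phi\|_{H^1}^{2\beta}\|\phi\|_{H^{3/2}}^{1-2\beta}.
$$
For \eqref{trace}, let $\psi=\chi_i\partial_{x_j}w$ and take the Fourier transform in $y'$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
$$
\int_{\R^2}\langle\xi\rangle|\hat\psi(\xi,0)|^2d\xi\le2\|\langle\xi\rangle\hat\psi\|_{L^2(\R^3_+)}\|\partial_{y_3}\hat\psi\|_{L^2(\R^3_+)}\le CXY.\qedhere
$$
\end{proof}

\begin{lemma}\label{Lem.basic}
Let $(w,p)\in D(A)\times H^1$ solve $-\Dx w+f(w)+\Nx p=G$, where $G\in L^2$ and $\int_\Omega p\,dx=0$. Let $1<s<3/2$, and let $\chi$ be a Lipschitz function equal to $1$ on $\partial\Omega$. Then
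\begin{gather}
\|p\|_{L^s}\le C_s(\|\Nx w\|+\|f(w)\|_{L^1}+\|G\|_{L^1}),\label{plow}\\
X\le C(1+\|G\|+\|\Nx w\|+\|p\|),\label{tang}\\
Y^2\le C(1+\|G\|^2)+C\|\Nx(\chi p)\|(XY)^{1/2}.\label{norm}
\end{gather}
The constants do not depend on $f$ or $\chi$.
\end{lemma}
\begin{proof}
Let $s'>3$ be the exponent conjugate to $s$. For $\zeta\in L^{s'}$ with zero mean there is $\varphi\in W^{1,s'}_0\subset L^\infty\cap H^1_0$ with $\divv\varphi=\zeta$ and $\|\varphi\|_{W^{1,s'}}\le C\|\zeta\|_{L^{s'}}$, see \cite[Section III.3]{Ga}. Then $(p,\zeta)=(\Nx w,\Nx\varphi)+(f(w)-G,\varphi)$, which proves \eqref{plow}.

Let $Z=\tau.\Nx\in\mathcal Z$, and let $Z^*=-Z-\divv\tau$ be its formal adjoint. The commutators of $Z$ and $Z^*$ with $\partial_{x_j}$ are first-order operators with bounded coefficients. Testing the equation with $Z^*\varphi$, $\varphi\in C_0^\infty(\Omega)$, therefore gives
$$
\big|(\Nx Zw,\Nx\varphi)+(f'(w)Zw,\varphi)-(Zp,\divv\varphi)\big|\le C(\|G\|+\|\Nx w\|+\|p\|)\|\Nx\varphi\|.
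$$
This extends to $\varphi\in H^1_0$. As $\tau$ is tangent to the boundary, we may take $\varphi=Zw$. The term with $f'$ is then non-negative. Since $\divv w=0$, we have $\divv Zw=\sigma:=\sum_{j,l}\partial_j\tau_l\,\partial_lw_j\in H^1$. Using the tangency again,
$$
|(Zp,\sigma)|=|(p,Z^*\sigma)|\le C\|p\|(\|\Nx Zw\|+\|\Nx w\|).
$$
This proves \eqref{tang}.

Finally, test the equation with $-\Dx w$. Since $f(w)\in H^1_0$ and $f$ is monotone, $-(f(w),\Dx w)\ge0$. Hence
$$
\|\Dx w\|^2\le\|G\|\,\|\Dx w\|+(\Nx p,\Dx w).
$$
We may replace $p$ by $\chi p$ here, because $(1-\chi)p\in H^1_0$ and $\divv\Dx w=0$. By \eqref{trace}, there is a field $\psi\in H^1$ with the same trace as $\curl w$ and with $\|\psi\|_{H^1}\le C(XY)^{1/2}$. The curl of an $H^1_0$ field is orthogonal to all gradients, and $\Dx w=-\curl\curl w$. Therefore
$$
(\Nx(\chi p),\Dx w)=-(\Nx(\chi p),\curl\psi)\le C\|\Nx(\chi p)\|(XY)^{1/2}.
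$$
Since $\|w\|_{H^2}\le C\|\Dx w\|$, we obtain \eqref{norm}.
\end{proof}

The last step is related to the estimate of $(I-\Pi)\Dx w$ by Liu, Liu and Pego \cite{LLP}. We come to the main result of the Appendix.

\begin{theorem}\label{Th.A}
For every $g\in L^2(\Omega)$, problem \eqref{st} has an energy solution. Every energy solution satisfies $(w,p)\in H^2\times H^1$ and
\begin{equation}\label{A}
\|w\|_{H^2}\le C(1+M+\|g\|)^m,
\end{equation}
where $C$ depends only on $\Omega$ and $m$ is an absolute constant.
\end{theorem}
\begin{proof}
In Steps 1--3 we prove \eqref{A} for a solution $(w,p)\in D(A)\times H^1$. The sign $\lesssim$ denotes an inequality up to a factor $C(1+M+\|g\|)^m$. Put
$$
G=g-\theta B(w,w),\qquad h=G+\Dx w,\qquad P=1+\|p\|,
$$
so that $\Nx p=h-f(w)$.

\smallskip\noindent{\bf Step 1: Tangential derivatives.}
The energy identity $\|\Nx w\|^2+(f(w),w)=(g,w)$ and \eqref{L1} give $\|\Nx w\|+\|f(w)\|_{L^1}\lesssim1$. Hence $\|G\|_{L^1}\lesssim1$, and \eqref{plow} gives $\|p\|_{L^s}\lesssim1$ for each fixed $s\in(1,3/2)$. By \eqref{emb},
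$$
\|w\|_{L^\infty}\lesssim X^{1/2},\qquad \|G\|\lesssim X^{1/2},\qquad\|h\|\lesssim Y.
$$
Now \eqref{tang} reads $X\lesssim X^{1/2}+P$, so that
\begin{equation}\label{XP}
X\lesssim P.
\end{equation}

\smallskip\noindent{\bf Step 2: The pressure.}
By \eqref{L1} and $f(w).w=h.w-w.\Nx p$,
$$
|\Nx p|\le|h|+|f(w)|\le(|h|+M)(1+|w|)-w.\Nx p.
$$
Multiply by $|p|^3$ and integrate. The field $w$ is bounded and solenoidal and vanishes on $\partial\Omega$, and $|p|^3p\in W^{1,1}$. Hence $\int_\Omega|p|^3w.\Nx p\,dx=\frac14\int_\Omega w.\Nx(|p|^3p)\,dx=0$, and
$$
\int_\Omega|p|^3|\Nx p|\,dx\lesssim\|p\|_{L^6}^3X^{1/2}Y.
$$
(This is a viscous analogue of the maximum principle for the Darcy-Forchheimer pressure, cf.\ \cite{BMZ}.) Apply the embedding $W^{1,1}\subset L^{3/2}$ to $p^4$, and use $\|p\|_{L^4}^4\le\|p\|_{L^6}^3\|p\|$ and \eqref{XP}. This gives
$$
\|p\|_{L^6}\lesssim P^{1/2}Y+P.
$$
Define $\vartheta$ by $\frac12=\frac{1-\vartheta}s+\frac\vartheta6$. Interpolating between $L^s$ and $L^6$, we get $P\lesssim(P^{1/2}Y)^\vartheta+P^\vartheta$, and so
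\begin{equation}\label{PY}
P\lesssim Y^\mu,\qquad\mu=\frac{2\vartheta}{2-\vartheta}.
\end{equation}
As $s\to3/2$ we have $\vartheta\to1/3$ and $\mu\to2/5$. If also $\beta\to1/2$, then $\mu(\frac32+\frac1\beta)\to\frac75$. We may therefore fix $s<3/2$ and $\beta<1/2$ such that
\begin{equation}\label{exp}
\mu\Big(\frac32+\frac1\beta\Big)<\frac32.
\end{equation}

\smallskip\noindent{\bf Step 3: The boundary layer.}
Let $\rho=(C_\beta X)^{-1/\beta}$ and $\chi=(1-d/\rho)_+$. On the support of $\chi$, estimate \eqref{emb} gives $|w|\le1$, and hence $|\Nx p|\le|h|+M$. Thus
$$
\|\Nx(\chi p)\|\lesssim Y+\rho^{-1}P\lesssim Y+P^{1+1/\beta}.
$$
Insert this into \eqref{norm} and use \eqref{XP} and \eqref{PY}:
$$
Y^2\lesssim P+(Y+P^{1+1/\beta})P^{1/2}Y^{1/2}\lesssim Y^{\frac32+\frac\mu2}+Y^{\frac12+\mu(\frac32+\frac1\beta)}.
$$
By \eqref{exp}, both exponents are less than $2$. Hence $Y\lesssim1$, which is \eqref{A}.

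\smallskip\noindent{\bf Step 4: Existence, and regularity of energy solutions.}
The map
$$
Tw=A^{-1}\Pi(g-f(w)-\theta B(w,w))
$$
is continuous and compact on $V\cap W^{1,4}$. If $w=\lambda Tw$ with $\lambda\in[0,1]$, then $w\in D(A)$ solves \eqref{st} with $\lambda\theta$, $\lambda f$ and $\lambda g$, and so obeys \eqref{A}. The Leray-Schauder theorem gives a solution in $D(A)\times H^1$.

Now let $w$ be any energy solution. As in \cite{KZ}, we compare it with a solution $v\in D(A)$ of \eqref{st} with the nonlinearity $f+L\id$ and the force $g+Lw$, where $L>0$. Test the equation for $w$ with $v$, test the equation for $v$ with $z=w-v$, and use the energy inequality for $w$. By the monotonicity of $f$,
$$
\|\Nx z\|^2+L\|z\|^2\le|(B(z,w),z)|\le C\|\Nx w\|\,\|z\|^{1/2}\|\Nx z\|^{3/2}.
$$
For large $L$ this forces $z=0$. So $w\in D(A)$, and Steps 1--3 apply to it.
\end{proof}

\begin{remark}
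Only the values of $f$ in the unit ball enter \eqref{A}, so singular limits are allowed. For example, $M=0$ for all the penalty terms $f_k(u)=k(|u|^2-1)_+^2u$. Letting $k\to\infty$, we see that the minimizer of $\frac12\|\Nx w\|^2-(g,w)$ over $\{w\in V:|w|\le1\}$ belongs to $H^2$.
\end{remark}

We turn to the linear estimate, for which we need to control $f(w)$ by $\Pi f(w)$. For pure powers in the whole space such a bound goes back to Iwaniec \cite{Iw}. We give a proof in our setting by the comparison method of Caffarelli and Peral \cite{CP}, with a stopping-time argument as in \cite{AM}.

\begin{proposition}\label{Prop.CZ}
Let $r>1$ and $\omega(a,b)=(1+|a|+|b|)^{r-1}$. Suppose that, for some $c,C>0$ and all $a,b\in\R^3$,
\begin{equation}\label{nd}
\begin{gathered}
(f(a)-f(b)).(a-b)\ge c\,\omega(a,b)|a-b|^2,\\ |f(a)-f(b)|\le C\omega(a,b)|a-b|.
\end{gathered}
\end{equation}
If $w\in H\cap L^\infty$, $p\in H^1$ and $f(w)+\Nx p=h$, then $\|f(w)\|\le C'(1+\|h\|)$, where $C'$ depends only on $r$, $c$, $C$ and $\Omega$.
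\end{proposition}
\begin{proof}
Put $q=1+1/r$, $W=|w|^{r+1}$ and $\Omega_\rho(x)=\Omega\cap B_\rho(x)$.

\smallskip\noindent{\bf Step 1: The homogeneous problem.}
Let $D$ be the ball $B_{2R}(0)$ or its upper half. Suppose that $v\in L^{r+1}(D)$ and $\pi\in W^{1,q}(D)$ satisfy
\begin{equation}\label{hom}
f(v)=\Nx\pi,\qquad\int_Dv.\Nx\zeta\,dy=0
\end{equation}
for all $\zeta\in W^{1,q}(D)$ vanishing near the sphere $|y|=2R$. We claim that
\begin{equation}\label{RH}
R^{-3}\int_{D\cap B_R}|v|^{3(r+1)}dy\le C\Big(R^{-3}\int_D(1+|v|)^{r+1}dy\Big)^3.
\end{equation}
By scaling we may take $R=1$. Put $\Lambda=\int_D(1+|v|)^{r+1}dy$.

Let $e$ be a coordinate vector and let $\xi\in C_0^\infty(B_2)$. For the half-ball we require that either $e$ is horizontal or $\xi\in C_0^\infty(D)$. For small $t$ put
$$
\delta\phi=\frac{\phi(\cdot+te)-\phi}t,\qquad\omega=\omega(v,v(\cdot+te)),\qquad\bar v=\int_0^1v(\cdot+\sigma te)\,d\sigma.
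$$
From \eqref{hom} we have $\int\delta v.\Nx(\xi^2\delta\pi)\,dy=0$. Following \cite{AF}, we write $\delta v=\partial_e\bar v$ and integrate by parts:
$$
\int\xi^2\delta v.\delta f(v)=-\int\delta\pi\,\delta v.\Nx\xi^2=\int\bar v.\big((e.\delta f(v))\Nx\xi^2+\delta\pi\,\partial_e\Nx\xi^2\big).
$$
On the support of $\xi$, the $L^q$-norm of $\delta\pi$ is at most $\|f(v)\|_{L^q(D)}$. The H\"older inequality therefore bounds the integrals of $|\bar v||\delta\pi|$ and $\omega|\bar v|^2$ over this support by $C\Lambda$. By \eqref{nd} and the Young inequality, $\int\xi^2\omega|\delta v|^2\le C_\xi\Lambda$. Letting $t\to0$, we get
$$
\int_D\xi^2(1+|v|)^{r-1}|\partial_ev|^2dy\le C_\xi\Lambda.
$$
In particular $v\in H^1_{loc}(D)$, and the chain rule applies to $f(v)$.

It remains to estimate $\partial_3v$ up to the flat boundary. Since $\divv v=0$ and $\curl f(v)=0$,
$$
\partial_3f(v).\partial_3v=\sum_{j=1,2}\big(\partial_j(f_3(v))\,\partial_3v_j-\partial_3(f_3(v))\,\partial_jv_j\big).
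$$
By \eqref{nd} this gives $|\partial_3v|\le C(|\partial_1v|+|\partial_2v|)$ almost everywhere. Hence the $H^1(D\cap B_1)$-norm of $(1+|v|)^{(r+1)/2}$ is at most $C\Lambda^{1/2}$. The embedding $H^1\subset L^6$ proves \eqref{RH}.

\smallskip\noindent{\bf Step 2: Comparison.}
Let $\eta\in(0,1)$ and $U=W+\eta^{-1}|h|^q$. We claim that there is $\rho_0=\rho_0(\eta)>0$ with the following property. If $x_0\in\Omega$, $\rho\le\rho_0$, $\lambda\ge1$ and $\int_{\Omega_{11\rho}(x_0)}U\,dx\le\lambda\rho^3$, then some field $v$ satisfies
\begin{equation}\label{comp}
\int_{\Omega_\rho(x_0)}|w-v|^{r+1}dx\le C\eta\lambda\rho^3,\qquad\int_{\Omega_\rho(x_0)}|v|^{3(r+1)}dx\le C\lambda^3\rho^3,
\end{equation}
where $C$ does not depend on $\eta$.

If $B_{2\rho}(x_0)\subset\Omega$, let $D=B_{2\rho}(0)$ and $\Psi(y)=x_0+y$. Otherwise place the origin at a boundary point within distance $2\rho$ of $x_0$, and make the tangent plane there horizontal. Rotations preserve \eqref{nd}. Let $D$ be the upper half of $B_{8\rho}(0)$, and let $\Psi(y)=(y',y_3+\gamma(y'))$, where the graph of $\gamma$ is the boundary.

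In both cases, for small $\rho_0\le\eta$, the Jacobian matrix $\Psi'$ satisfies $\det\Psi'=1$ and $|\Psi'-I|\le C\rho$. Also $\Psi(D)\subset\Omega_{11\rho}(x_0)$, and the image of $\frac12D$ contains $\Omega_\rho(x_0)$. The field $\tilde w=(\Psi')^{-1}w\circ\Psi$ satisfies the second relation in \eqref{hom}. Moreover,
$$
\tilde h:=f(\tilde w)+\Nx(p\circ\Psi)=f(\tilde w)+(\Psi')^T(h-f(w))\circ\Psi,
$$
so $|\tilde h|\le C(|h|+\rho(1+|w|)^r)\circ\Psi$. It follows that $\int_D|\tilde h|^qdy\le C\eta\lambda\rho^3$.

Let $\mathcal S\subset L^{r+1}(D)$ be the annihilator of the closed subspace $\Nx W^{1,q}(D)\subset L^q(D)$. By the Minty-Browder theorem, there is $v\in\tilde w+\mathcal S$ such that $f(v)$ annihilates $\mathcal S$. Then $v$ solves \eqref{hom}, and
$$
c\int_D|\tilde w-v|^{r+1}dy\le\int_D(f(\tilde w)-f(v)).(\tilde w-v)\,dy=\int_D\tilde h.(\tilde w-v)\,dy.
$$
Thus $\int_D|\tilde w-v|^{r+1}dy\le C\eta\lambda\rho^3$, and consequently $\int_D(1+|v|)^{r+1}dy\le C\lambda\rho^3$. Using \eqref{RH} and $|\tilde w-w\circ\Psi|\le C\rho|w\circ\Psi|$, we obtain \eqref{comp} for $v\circ\Psi^{-1}$.

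\smallskip\noindent{\bf Step 3: Level sets.}
Let $N\ge1$ and $\lambda>\lambda_0:=1+(5/\rho_0)^3\int_\Omega U\,dx$. For almost every $x$ with $U(x)>\lambda$, there is a largest radius $\rho_x$ such that $\int_{\Omega_{\rho_x}(x)}U=\lambda\rho_x^3$. It satisfies $\rho_x<\rho_0/5$, and $\int_{\Omega_\rho(x)}U\le\lambda\rho^3$ for $\rho\ge\rho_x$. By the Vitali lemma, there are disjoint balls $B_{\rho_i}(x_i)$ of this kind whose fivefold dilates cover $\{U>\lambda\}$ up to a null set.

Apply Step 2 with $\rho=5\rho_i$ and with $11^3\lambda$ in place of $\lambda$. At each point either $|w|\le2|w-v|$ or $|w|\le2|v|$. On the set $\{W>N\lambda\}$ we therefore have $W\le C|w-v|^{r+1}+C(N\lambda)^{-2}|v|^{3(r+1)}$, and \eqref{comp} gives
$$
\int_{\Omega_{5\rho_i}(x_i)\cap\{W>N\lambda\}}W\,dx\le C(\eta+N^{-2})\lambda\rho_i^3.
$$
The set $\{U\le\lambda/10\}$ contributes less than $\lambda\rho_i^3/2$ to $\int_{\Omega_{\rho_i}(x_i)}U=\lambda\rho_i^3$. Summing over $i$, we get
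$$
\int_{\{W>N\lambda\}}W\,dx\le C(\eta+N^{-2})\int_{\{U>\lambda/10\}}U\,dx.
$$
Let $\nu=2/q\in(1,2)$. Multiply by $\lambda^{\nu-2}$ and integrate over $\lambda>\lambda_0$:
$$
\int_\Omega W^\nu\le(N\lambda_0)^{\nu-1}\int_\Omega W+CN^{\nu-1}(\eta+N^{-2})\int_\Omega\big(W^\nu+\eta^{-\nu}|h|^2\big).
$$
Take $\eta=N^{-2}$ and fix $N$ large. The finite integral of $W^\nu$ on the right is then absorbed. Finally, $(f(w),w)=(h,w)$ gives $\int W\le C\int|h|^q$, so that $\lambda_0\le C(1+\int|h|^q)$. Hence $\int|w|^{2r}=\int W^\nu\le C(1+\|h\|^2)$, which proves the proposition.
\end{proof}

\begin{theorem}\label{Th.B}
Let $f$ satisfy \eqref{power} with $r>1$ and $K=0$, and let $\theta=0$. Then the solution of \eqref{st} satisfies
\begin{equation}\label{B}
\|w\|_{H^2}+\|f(w)\|+\|p\|_{H^1}\le C\|g\|,
\end{equation}
where $C$ is independent of $g$.
\end{theorem}
\begin{proof}
By Theorem \ref{Th.A}, $(w,p)\in D(A)\times H^1$. The function $f+\id$ satisfies \eqref{nd}. Proposition \ref{Prop.CZ}, applied to it with $h=g+\Dx w+w$, gives
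\begin{equation}\label{fp}
\|f(w)\|+\|\Nx p\|\le C(\|g\|+Y).
\end{equation}
The energy identity gives $\|\Nx w\|+\|w\|^r_{L^{r+1}}\le C\|g\|$. By \eqref{plow}, it follows that $\|p\|_{L^{4/3}}\le C(1+\|g\|)$. Since $\|p\|\le\eb\|\Nx p\|+C_\eb\|p\|_{L^{4/3}}$, estimates \eqref{tang} and \eqref{fp} show that
$$
X\le\eb Y+C_\eb(1+\|g\|)\qquad\text{for every }\eb>0.
$$
Now \eqref{norm} with $\chi=1$ reads
$$
Y^2\le C(1+\|g\|^2)+C(\|g\|+Y)\big(\eb Y+C_\eb(1+\|g\|)\big)^{1/2}Y^{1/2}.
$$
For small $\eb$ this gives $Y\le C(1+\|g\|)$. Together with \eqref{fp}, it proves \eqref{B} for $\|g\|\ge1$. If $\|g\|\le1$, then $\|w\|_{L^\infty}\le C$. Hence $\|f(w)\|\le C\|w\|\le C\|g\|$, and \eqref{B} follows from the estimate for the linear Stokes problem.
\end{proof}

It is natural to ask whether Theorems \ref{Th.A} and \ref{Th.B} combine into a linear estimate for all monotone $f$. The answer is negative.

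\begin{proposition}\label{Prop.ex}
Let $\theta=0$.

\emph{1)} Let $f(u)=\phi(|u|)u/|u|$, where $\phi\in C^1$ is non-decreasing, $\phi(0)=0$, and $\phi$ is not bounded by any polynomial. Then, in every domain $\Omega$, there is no constant $C$ such that $\|\Nx p\|\le C(1+\|g\|)$ for all $g$.

\emph{2)} Let $\Omega$ be the unit ball and let $f(u)=u+\frac12\log(1+|u|^2)\,e_3\times u$. Then $f$ is monotone, but there is no constant $C$ such that $\|w\|_{H^2}\le C(1+\|g\|)$ for all $g$.
\end{proposition}
\begin{proof}
1) For $k\ge2$ choose $n\ge2$ with $(1-1/k)^n\le1/k$. Since $\phi(t)t^{-n}$ is unbounded on $[1,\infty)$, there is $N_k\ge k$ at which this function is at least $1$ and attains its maximum over $[1,N_k]$. Then
\begin{equation}\label{Nk}
\phi((1-1/k)N_k)\le\phi(N_k)/k,\qquad N_k\le\phi(N_k)/k.
\end{equation}

Assume that $0\in\Omega$. We construct a field whose modulus is maximal on a thin plate $\Sigma=[-\eb,\eb]\times[-\ell,\ell]^2$. Take $a\in C_0^\infty(\R)$ with small support, $0\le a\le1$ and $\{a=1\}=[-\eb,\eb]$, such that $\|a''\|_{L^\infty}$ does not depend on the small parameter $\eb$. Then fix a small $\ell$ and $b,c\in C_0^\infty(\R)$ with small supports such that
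\begin{itemize}
\item $b'=c=1$ on $[-\ell,\ell]$, while $|b'|<1$ and $|c|<1$ elsewhere;
\item $2\|a''\|_{L^\infty}b^2<1$.
\end{itemize}
Put
$$
w_0=\big(a(x_1)b'(x_2)c(x_3),\,-a'(x_1)b(x_2)c(x_3),\,0\big)\in\mathcal V.
$$
As $1-a\ge0$, we have $a'^2\le2\|a''\|_{L^\infty}(1-a)$. It follows that $w_0=e_1$ on $\Sigma$ and $|w_0|<1$ elsewhere.

The field $w_k=N_kw_0$ solves \eqref{st} with $g_k=-\Dx w_k+\Pi f(w_k)$ and $\Nx p_k=(\Pi-I)f(w_k)$. By \eqref{Nk} and dominated convergence, $f(w_k)/\phi(N_k)\to h:=1_\Sigma e_1$ and $\Dx w_k/\phi(N_k)\to0$ in $L^2$. A linear estimate would thus give $\|(I-\Pi)h\|\le C\|\Pi h\|$ for all small $\eb$. But $\|\Pi h\|$ is the distance from $h$ to the gradients, so it is at most the corresponding distance in $\R^3$:
$$
\|\Pi h\|^2\le C\int_{\R^3}\frac{\xi_2^2+\xi_3^2}{|\xi|^2}\,|\widehat{1_\Sigma}(\xi)|^2d\xi=o(\|h\|^2)\qquad\text{as }\eb\to0.
$$
The last equality follows by rescaling $\xi_1$ and dominated convergence. This is a contradiction.

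2) The mechanism here is the Ekman boundary layer. Write $Ju=e_3\times u$. Since $Ju\perp u$ and $|Ju|\le|u|$,
$$
f'(u)v.v=|v|^2+\frac{(u.v)(Ju.v)}{1+|u|^2}\ge\tfrac12|v|^2.
$$
The rigid rotation $U=e_3\times x$ belongs to $H$, and $JU$ is a gradient. For $\lambda>0$, let $v_\lambda\in D(A)$ solve $Av_\lambda+\lambda\Pi Jv_\lambda=U$. It exists by the Lax-Milgram lemma, and $\|\Nx v_\lambda\|\le C$. Testing with $U$ gives $(Av_\lambda,U)=\|U\|^2$.

We claim that $\|v_\lambda\|_{H^2}\to\infty$ as $\lambda\to\infty$. Otherwise a subsequence converges weakly in $D(A)$ to some $v$ with $\Pi Jv=0$ and $(Av,U)=\|U\|^2$. Then $\partial_3v=-\curl Jv=0$. Since $v$ vanishes on the boundary, $v=0$, which is impossible.

Now $w_\lambda=e^\lambda v_\lambda$ solves \eqref{st} with $g_\lambda=Aw_\lambda+\Pi f(w_\lambda)$, and
$$
e^{-\lambda}g_\lambda=U+\Pi\big(v_\lambda+\tfrac12\log(e^{-2\lambda}+|v_\lambda|^2)Jv_\lambda\big).
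$$
The expression in brackets is pointwise at most $C(1+|v_\lambda|^2)$, so it is bounded in $L^2$. Hence $\|w_\lambda\|_{H^2}/(1+\|g_\lambda\|)\to\infty$.
\end{proof}

\begin{remark}
On the torus, testing with $\Dx w$ gives $\|\Dx w\|\le\|g\|$ for every monotone $f$. The second example shows that the loss of this estimate under the no-slip condition, noticed in \cite{KZ}, is a real effect and not a defect of the method. We do not know the best exponent $m$ in \eqref{A}.
\end{remark}

\end{document}
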